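\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\def\A{\mathbf{A}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\D{\mathcal{D}}
\def\mbc{\mathbb{C}}
\def\ch{\operatorname{ch}}
\def\lar{\longrightarrow}
\newcommand{\state}[2]{\par\vskip3mm\noindent{\bf #1} {\it #2}\par\vskip3mm}
\newcommand{\pf}{\noindent{\it Proof.} }
\begin{document}

\centerline{\LARGE Generators of the Affine Ring of a Hyper-elliptic}
\bigskip
\centerline{\LARGE Jacobian and Power Sums.}
\vskip 1.5cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Nakayashiki and Smirnov showed that the observables of the Mumford system
are generated, over the integrals of motion and the commuting vector fields,
by the highest cohomology group of the most degenerate level set.
They conjectured that this group is finite-dimensional and coincides with
the highest cohomology group of the affine Jacobi variety.
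We give a short elementary proof of all three statements in every genus.
The main point is that the linearized vector fields act as the odd power sums.

\section{Introduction.}

An observable of an integrable system can be multiplied by an integral of
motion, and it can be differentiated along the commuting flows.
One would like to obtain all observables from a few of them by these two
operations.

For the Mumford system \cite{mum} the observables form a polynomial ring $\A$.
The generic level set of the integrals is the affine Jacobi variety
$J(X)-\Theta$ of a hyper-elliptic curve $X$ of genus $g$.
The most degenerate level set corresponds to the curve $y^2=z^{2g+1}$, and the
flows define on it a complex $\C_0^*$ of de Rham type.
The main result of Nakayashiki and Smirnov, in the form announced in the
introduction of \cite{NS}, consists of three assertions.
\begin{itemize}
\item[(a)] Any homogeneous representatives of a basis of $H^g(\C_0^*)$
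generate $\A$ under the two operations.
\item[(b)] These generators are finite in number.
\item[(c)] They also represent a basis of $H^g(J(X)-\Theta,\mbc)$.
\end{itemize}
Assertion (a) is Proposition 4 of \cite{NS}. Assertions (b) and (c) depend
there on Conjectures 1 and 2. We prove all three without assumptions.

Assertion (a) is an instance of the graded Nakayama lemma, and we claim no new
idea for it. We merge the two inductions of \cite{NS} into one. This needs
neither their monomial basis nor the freeness of $\A$ over the integrals
(Propositions 1, 2 and Appendix A there).
The real difficulty lies in (b) and (c), and one observation removes it.
Write the polynomials of order $n$ at the origin of the degenerate level set as
symmetric polynomials in $n$ variables. To leading order the flows then act as
multiplication by the odd power sums, while the even power sums involve only
one entry of the Lax matrix. Since the power sums generate all symmetric
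polynomials, that entry suffices. The classical reduction of hyper-elliptic
integrals now gives (b), and a comparison of characters gives (c).
The freeness of $\A$ and Conjectures 1--3 of \cite{NS} come out as consequences.

Earlier work on these questions is geometric. Nakayashiki \cite{N1} computed
the cohomology of $J(X)-\Theta$ for non-singular $X$ using intersection
cohomology. This does not cover $\C_0^*$, for which Inoue and Yamazaki
\cite{IY} record even finiteness as open. To our knowledge (c) was known only
for $g\le3$. For genus two it follows from the work of Cho and Nakayashiki
\cite{CN}. For genus three it follows from Nakayashiki's paper \cite{N2}, which
uses sheaf cohomology and an analysis of the singular point of $\Theta$.
One can deduce (b) from the stratification of the degenerate level set
\cite{IVY} and the finiteness theorem of Etingof and Schedler \cite{ES}.
That route goes through holonomic $D$-modules and does not exhibit the
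generators. None of these results is used below.

Several ingredients are borrowed. The encoding of polynomials by symmetric
functions is the symbolic method of Gelfand and Dikii \cite{GD}.
That one entry should suffice was conjectured, for the KdV hierarchy, by
Babelon, Bernard and Smirnov \cite{BBS}. The description of polynomials in this
entry by exterior products is used in \cite{BBS,Sm}.
The form $\kappa$, the complex $\D\otimes W^*$ and the comparison of characters
in Section 5 come from Section 6 and Appendices B and F of \cite{NS}, and we
prove what we need about them. The new step is Proposition 1.

Section 2 fixes the notation. Section 3 contains the power sum argument.
Assertions (a) and (b) are proved in Section 4, and (c) in Section 5.
Appendix A contains some linear algebra needed only in Section 5.
Appendix B applies the argument of Section 3 to the conjecture of \cite{BBS}.

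\section{Affine model and vector fields.}

Fix $g\ge1$. The entries of the Lax matrix are
$$
a(z)=\sum_{j=1}^g a_{j+\frac12}z^{g-j},\quad
b(z)=z^g+\sum_{j=1}^g b_jz^{g-j},\quad
c(z)=z^{g+1}+\sum_{j=1}^{g+1}c_jz^{g+1-j}.
$$
Let $\A$ be the polynomial ring over $\mbc$ in their $3g+1$ coefficients.
It is graded, the degree of a coefficient being its index. Put
$$
f(z)=a(z)^2+b(z)c(z)=\sum_{j=0}^{2g+1}f_jz^{2g+1-j},\qquad f_0=1 .
$$
Through this formula the free polynomial ring $\F=\mbc[f_1,\dots,f_{2g+1}]$,
with $\deg f_j=j$, acts on $\A$.

The vector fields $D_1,\dots,D_g$ are the derivations of $\A$ whose generating
function $D(w)=\sum_i w^{g-i}D_i$ satisfies
\begin{align}
D(w)b(z)&=2\,\frac{a(w)b(z)-b(w)a(z)}{w-z},\label{Db}\\
D(w)a(z)&=\frac{b(w)c(z)-c(w)b(z)}{w-z}+b(w)b(z),\label{Da}\\
D(w)c(z)&=2\,\frac{c(w)a(z)-a(w)c(z)}{w-z}-2b(w)a(z).\nonumber
\end{align}
This is the Lax equation of \cite{NS} written in components.
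It shows that $D_if_j=0$ and that $D_i$ has degree $i-\frac12$.
The $D_i$ commute (\cite{mum}, Ch.~IIIa, Theorem 3.1).
So $\A$ is a module over $\F\otimes\D$, where $\D=\mbc[D_1,\dots,D_g]$ is
the free polynomial ring.

Let $\C^*$ be the exterior algebra over $\A$ on symbols
$d\tau_1,\dots,d\tau_g$, with the differential $d=\sum_i d\tau_i\wedge D_i$.
We set $\deg d\tau_i=\frac12-i$, so that $d$ preserves degrees, and
$\Omega=d\tau_1\wedge\dots\wedge d\tau_g$.
For $f^0\in\mbc^{2g+1}$ the relations $f_j=f_j^0$ define quotients $\A_{f^0}$
and $\C^*_{f^0}$. For $f^0=0$ these are graded and are denoted by $\A_0$ and
$\C_0^*$. By definition
\begin{equation}
H^g(\C_0^*)=\Big(\A\Big/\Big(\sum_{j\ge1} f_j\A+\sum_i D_i\A\Big)\Big)\,\Omega .
\label{top}
\end{equation}

Suppose that the curve $X$: $y^2=z^{2g+1}+f_1^0z^{2g}+\dots+f^0_{2g+1}$ is
non-singular. Then $\A_{f^0}$ is the affine ring of $J(X)-\Theta$, and the $D_i$
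form a basis of invariant vector fields \cite{mum}. Hence
$H^k(\C^*_{f^0})\simeq H^k(J(X)-\Theta,\mbc)$ by the algebraic de Rham theorem
\cite{Gr}. These facts serve only to translate our results into geometric terms.

\section{Linearization and power sums.}

Let $\mbc[b]$ denote the subring generated by $b_1,\dots,b_g$.

\state{Proposition 1.}{We have $\A_0=\mbc[b]+\sum_iD_i\A_0$.}

\pf Let $I\subset\A_0$ be the ideal spanned by the elements of positive degree.
The $D_i$ preserve every power of $I$. Put
$$
(e_0,e_1,e_2,\dots,e_{2g-1})=(b_1,a_{\frac32},b_2,\dots,a_{g+\frac12}),
$$
and set $e_r=0$ for $r\ge2g$ and $D_i=0$ for $i>g$.

Write $a(z)=z^g\hat a(z)$ and $b(z)=z^g(1+\hat b(z))$.
The relation $a^2+bc=z^{2g+1}$ gives $c(z)\equiv z^{g+1}(1-\hat b(z))$ modulo
$I^2$. So the $e_r$ span $I/I^2$, and modulo $I^2$ the equations (\ref{Db}),
(\ref{Da}) become
$$
D(w)b(z)\equiv2(wz)^g\,\frac{\hat a(w)-\hat a(z)}{w-z},\qquad
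D(w)a(z)\equiv2(wz)^g\,\frac{w\hat b(w)-z\hat b(z)}{w-z}.
$$
Since $(w^{-k}-z^{-k})/(w-z)=-\sum_{i=1}^{k}w^{-i}z^{i-k-1}$, they say that
\begin{equation}
D_ie_r\equiv-2e_{r+2i-1}\pmod{I^2},\qquad i\ge1,\ r\ge0 .
\label{shift}
\end{equation}

For $n\ge1$ consider the linear map
$$
\varphi:\mbc[t_1,\dots,t_n]\lar I^n/I^{n+1},\qquad
t_1^{r_1}\cdots t_n^{r_n}\mapsto e_{r_1}\cdots e_{r_n}.
$$
It is surjective and invariant under permutations of the $t_j$. By averaging,
it is already surjective on symmetric polynomials.
With $p_k=t_1^k+\dots+t_n^k$, the Leibniz rule and (\ref{shift}) give
$$
D_i\varphi(P)=-2\varphi(p_{2i-1}P).
$$
A symmetric polynomial is a polynomial in the $p_k$, so it has the form
$$
P_0(t_1^2,\dots,t_n^2)+\sum_{i\ge1}p_{2i-1}P_i .
$$
The image of the first term involves only the $e_r$ with even $r$, which are
the $b_j$. The image of the second is $-\frac12\sum_iD_i\varphi(P_i)$.
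Thus the graded subspace $U=\mbc[b]+\sum_iD_i\A_0$ satisfies
$I^n\subset U+I^{n+1}$. Starting from $\A_0=\mbc+I$ we get $\A_0=U+I^n$ for all
$n$. As $I^n$ vanishes in degrees less than $n$, we have $\A_0=U$. QED.

\section{Separated variables and generators.}

Write $b(z)=\prod_{j=1}^g(z-z_j)$ in a splitting field over the field of
fractions of $\A$, and put $y_j=a(z_j)$. The $z_j$ are distinct, $y_j\ne0$, and
$y_j^2=f(z_j)$. The $D_i$ extend uniquely to commuting derivations of this
field, so $d$ extends to forms with coefficients in it.
Symmetric polynomials in the $z_j$ with coefficients in $\A$ belong to $\A$.
The Schur polynomials
$$
s_\lambda=\frac{\det(z_j^{\lambda_i+g-i})}{\det(z_j^{g-i})},\qquad
\lambda_1\ge\dots\ge\lambda_g\ge0,
$$
form a basis of the subring $\mbc[b]$ of $\A$. Introduce the one-forms
$$
\theta_j=\frac{dz_j}{2y_j},\qquad \eta_r=\sum_{j=1}^gz_j^r\theta_j\quad(r\ge0).
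$$
From $y_j^2=f(z_j)$ we obtain
\begin{equation}
dz_j=2y_j\theta_j,\qquad dy_j=f'(z_j)\theta_j,\qquad d\theta_j=0 .
\label{dz}
\end{equation}

\state{Proposition 2.}{The form $\eta_r$ is a closed element of $\C^1$ of degree
$r-g+\frac12$, and $\eta_{g-i}=d\tau_i$ for $1\le i\le g$.
For $r\ge2g$ the image of $\eta_r$ in $\C_0^*$ is exact.}

\pf Apply $D(w)$ to $b(z_j)=0$. By (\ref{Db}),
$$
\frac{D(w)z_j}{2y_j}=\frac{b(w)}{(w-z_j)b'(z_j)} .
$$
These are the Lagrange interpolation polynomials. Hence
$\eta_r=\sum_ix_id\tau_i$, where $\sum_ix_iw^{g-i}$ is the remainder of $w^r$ on
division by the monic polynomial $b(w)$. Together with (\ref{dz}) this proves
the first sentence. For $k\ge0$ the function $\sum_jz_j^ky_j$ belongs to $\A$, and
$$
d\sum_jz_j^ky_j=\sum_j\big(2kz_j^{k-1}f(z_j)+z_j^kf'(z_j)\big)\theta_j .
$$
Modulo $\sum_{l\ge1}f_l\C^1$ the right hand side is $(2g+2k+1)\eta_{2g+k}$. QED.

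\vskip3mm
We can now prove (a) and (b).

\state{Theorem 1.}{The space $H^g(\C_0^*)$ is spanned by the finitely many forms
$s_\lambda\Omega$ with $\lambda_1\le g$.
Let $h_\alpha\in\A$ be any homogeneous elements such that the $h_\alpha\Omega$
represent a basis of this space. Then every $x\in\A$ has the form
$$
x=\sum_\alpha\mathbf{P}_\alpha(D_1,\dots,D_g)h_\alpha,\qquad
\mathbf{P}_\alpha\in\F\otimes\D .
$$
In particular the $h_\alpha$ generate $\A_{f^0}$ over $\D$ for every $f^0$.}

\pf By Proposition 1 the forms $s_\lambda\Omega$ span $H^g(\C_0^*)$. We have
$\eta_{r_1}\wedge\dots\wedge\eta_{r_g}
=\det(z_j^{r_i})\,\theta_1\wedge\dots\wedge\theta_g$,
and the choice $r_i=g-i$ gives $\Omega$. Therefore
\begin{equation}
s_\lambda\Omega=\eta_{\lambda_1+g-1}\wedge\eta_{\lambda_2+g-2}\wedge\dots
\wedge\eta_{\lambda_g}.
\label{schur}
\end{equation}
All the factors are closed. If $\lambda_1>g$, the first is exact in $\C_0^*$ by
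Proposition 2, and so is the product. This proves the first statement.

Let $x\in\A$ be homogeneous. By (\ref{top}),
$$
x=\sum_\alpha\gamma_\alpha h_\alpha+\sum_{j\ge1}f_jx_j+\sum_iD_ix_i',
\qquad\gamma_\alpha\in\mbc,
$$
where $x_j$ and $x'_i$ can be taken homogeneous of degree at most
$\deg x-\frac12$. Induction on the degree proves the second statement. QED.

\section{Cohomology groups.}

To compare $\C_0^*$ with $\C_{f^0}^*$ we need one relation among the products
of the $\eta_r$. Following Appendix B of \cite{NS}, put
$$
\kappa=\sum_{j<k}\frac{y_j-y_k}{z_j-z_k}\,(\theta_j+\theta_k).
$$
The coefficient of $\theta_j$ is the value at $w=z_j$ of
$$
\sum_{k=1}^g\frac{a(w)-a(z_k)}{w-z_k}-a'(w)\ \in\ \A[w].
$$
So $\kappa$ is an $\A$-linear combination of the $\eta_r$, homogeneous of degree
$0$. Write $\kappa=\sum_i\kappa_id\tau_i$ with $\kappa_i\in\A$.
By (\ref{dz}) we have $d\kappa=\sum_{j<k}Q(z_j,z_k)\,\theta_j\wedge\theta_k$, where
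\begin{align*}
Q(w,z)&=\frac{f'(w)+f'(z)}{w-z}-2\,\frac{f(w)-f(z)}{(w-z)^2}\\
&=(\partial_w-\partial_z)\frac{f(w)-f(z)}{w-z}
=\sum_{r+s\le2g-1}(r-s)f_{2g-1-r-s}\,w^rz^s .
\end{align*}
Consequently
$$
\sum_id\kappa_i\wedge d\tau_i=d\kappa=
\sum_{\substack{r>s\ge0\\ r+s\le2g-1}}(r-s)f_{2g-1-r-s}\,\eta_r\wedge\eta_s .
$$
In the last sum $s<g$, so $\eta_s=d\tau_{g-s}$. It follows that the forms
$$
\xi_i=\sum_{r=g-i+1}^{g+i-1}(r-g+i)f_{g+i-1-r}\,\eta_r-d\kappa_i,
\qquad 1\le i\le g,
$$
which are closed and of degree $i-\frac12$, satisfy
\begin{equation}
\sum_i\xi_i\wedge d\tau_i=0\ \text{ in }\C^2,\qquad
\xi_i=(2i-1)\eta_{g+i-1}\ \text{ in }H^1(\C_0^*).
\label{xi}
\end{equation}

Let $V$ be the vector space with basis $u_i,v_i$ $(1\le i\le g)$, where
$\deg u_i=-\deg v_i=i-\frac12$. Set
$$
\omega=\sum_iu_i\wedge v_i,\qquad
W^k=\textstyle\bigwedge^kV\big/\big(\omega\wedge\bigwedge^{k-2}V\big).
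$$
By (\ref{xi}) the rule $u_i\mapsto\xi_i$, $v_i\mapsto d\tau_i$ defines a
homomorphism of algebras $\iota:W^*\to\C^*$. It preserves degrees, and its image
consists of closed forms. Define
$$
\delta:\D\otimes W^k\to\D\otimes W^{k+1},\qquad
\delta(P\otimes x)=\sum_iD_iP\otimes(v_i\wedge x),
$$
and let $M=(\D\otimes W^g)/\delta(\D\otimes W^{g-1})$.
For a graded space $E$ write $\ch E=\sum_pq^p\dim E^{(p)}$.

\state{Proposition 3.}{For $k\le g$ we have
$\dim W^k=\binom{2g}{k}-\binom{2g}{k-2}$. The sequence
$$
0\lar\D\otimes W^0\stackrel{\delta}{\lar}\cdots\stackrel{\delta}{\lar}
\D\otimes W^g\lar M\lar0
$$
is exact, and $\ch(\F\otimes M)=\ch\C^g$.}

\noindent
This is linear algebra, and it is checked in Appendix A.
Let $\F\otimes\D$ act on $\C^g=\A\Omega$ through the coefficient of $\Omega$.

\state{Proposition 4.}{The map $\mathbf{P}\otimes x\mapsto\mathbf{P}\,\iota(x)$,
where $\mathbf{P}\in\F\otimes\D$ and $x\in W^g$, induces an isomorphism
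$\F\otimes M\simeq\C^g$ of graded $\F\otimes\D$-modules.}

\pf For $x\in W^{g-1}$ the element $\delta(1\otimes x)$ is sent to
$d\iota(x)=0$, so the induced map is well defined.
By Theorem 1 and (\ref{schur}), products of $\eta_0,\dots,\eta_{2g-1}$ span
$H^g(\C_0^*)$. By (\ref{xi}) we may therefore choose the forms $h_\alpha\Omega$
in $\iota(W^g)$, and Theorem 1 shows that the map is surjective.
The two sides have the same character, so it is bijective. QED.

\vskip3mm
Setting $f_j=0$ we get $M\simeq\A_0\Omega$. Hence
\begin{equation}
\A\simeq\F\otimes\A_0\quad\text{as graded }\F\otimes\D\text{-modules}.
\label{triv}
\end{equation}
This contains the freeness of $\A$ over $\F$ and the formula
$\ch\A_0=\ch\A/\ch\F$ of \cite{NS}. It also shows that all the $\A_{f^0}$ are
isomorphic as $\D$-modules, with the free resolution given by Proposition 3.
The first part of the next theorem gives (c).

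\state{Theorem 2.}{Let $f^0\in\mbc^{2g+1}$ be arbitrary and $0\le k\le g$.

\noindent
{\rm(1)} The forms $h_\alpha\Omega$ of Theorem 1 represent a basis of
$H^g(\C^*_{f^0})$. Their number is $\binom{2g}{g}-\binom{2g}{g-2}$.

\noindent
{\rm(2)} The $\F$-module $H^k(\C^*)$ is free, and its specialization at $f^0$ is
$H^k(\C^*_{f^0})$.

\noindent
{\rm(3)} The map $\iota$ induces an isomorphism $W^k\simeq H^k(\C^*_{f^0})$,
which preserves degrees when $f^0=0$.}

\pf (1) By Proposition 4 the map $\iota$ identifies $W^g=M/\sum_iD_iM$ with
$H^g(\C^*_{f^0})$. So the dimension of the latter does not depend on $f^0$, and it
equals the number of the $h_\alpha$. By Theorem 1 the $h_\alpha\Omega$ span it.

(2) By (\ref{triv}) there is an $\F$-linear isomorphism of complexes
$\C^*\simeq\F\otimes\C_0^*$.

(3) The complex $\C^*_{f^0}$ is the Koszul complex of the $\D$-module
$\A_{f^0}\simeq M$, so
$H^k(\C^*_{f^0})\simeq\operatorname{Tor}^{\D}_{g-k}(\mbc,M)$.
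Compute this group with the resolution of Proposition 3. Since $\delta$ vanishes
modulo the $D_i$, its dimension is $\dim W^k$.
It remains to prove injectivity, which we do by descending induction on $k$.
The case $k=g$ was treated in (1). Let $k<g$, $x\in W^k$, and suppose that
$\iota(x)$ is exact in $\C^*_{f^0}$. Then every $\iota(v_i\wedge x)$ is exact, so
$v_i\wedge x=0$ for all $i$, that is, $\delta(1\otimes x)=0$.
By Proposition 3 the element $1\otimes x$ lies in the image of $\delta$.
Reducing modulo the $D_i$ gives $x=0$. QED.

\vskip3mm
Part (2) is Conjecture 2 of \cite{NS}. Part (3) gives Conjectures 1 and 3.
Indeed, modulo exact forms $\iota(V)$ is spanned in $\C^1_{f^0}$ by
$\eta_0,\dots,\eta_{2g-1}$, and $2\eta_{g-j}$ is the form denoted there by
$\tilde\mu_j$. For non-singular $X$ we recover the description of
$H^k(J(X)-\Theta,\mbc)$ obtained in \cite{N1}.

\section{Appendix A. Proof of Proposition 3.}

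The argument is that of \cite{NS}, Section 6 and Proposition F 1, with the
details supplied.

Let $L$ be multiplication by $\omega$ on $\bigwedge^*V$. Let $L^\dagger$ be its
adjoint for the Hermitian form in which the monomials in $u_i,v_i$ are
orthonormal. On a monomial containing $n_i$ of the two vectors $u_i,v_i$ the
commutator $L^\dagger L-LL^\dagger$ acts as $\sum_i(1-n_i)$. On $\bigwedge^kV$
this equals $g-k$, so $\|Lx\|^2\ge(g-k)\|x\|^2$. Hence $L$ is injective on
$\bigwedge^kV$ for $k<g$, which gives $\dim W^k$.

The formula for $\delta$ also defines a differential on $\D\otimes\bigwedge^*V$,
commuting with $L$. This complex is a direct sum of copies of the Koszul complex
of $D_1,\dots,D_g$ over $\D$, one for each monomial in the $u_i$, shifted up by
the length of the monomial. So it is exact at $\D\otimes\bigwedge^kV$ for $k<g$.
Let $x\in\D\otimes\bigwedge^kV$, $k<g$, and $\delta x=Ly$.
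Then $L\delta y=0$, hence $\delta y=0$ and $y=\delta y'$.
Now $\delta(x-Ly')=0$, so $x=Ly'+\delta x'$. This proves the exactness.

Put $[p]=1-q^p$ and $[n]!=[1]\cdots[n]$. By the $q$-binomial theorem
$$
R_k:=\ch{\textstyle\bigwedge^kV}=q^{\frac12k(k-2g)}\frac{[2g]!}{[k]!\,[2g-k]!}.
$$
Since $\ch W^k=R_k-R_{k-2}$, with $R_k=0$ for $k<0$, the exact sequence gives
$$
\ch M=(R_g-R_{g-1})\ch\D
=q^{-\frac12g^2}\,\frac{[2g]!}{[g]!\,[g+1]!}\cdot
\frac{[g+1]-q^{\frac12}[g]}{[\frac12][\frac32]\cdots[g-\frac12]} .
$$
We have $[g+1]-q^{\frac12}[g]=[\frac12][2g+1]/[g+\frac12]$ and
$\ch\F=1/[2g+1]!$. Therefore
$$
\ch(\F\otimes M)=
\frac{q^{-\frac12g^2}}{[\frac32]\cdots[g+\frac12]\ [g]!\ [g+1]!}.
$$
This is $\ch\C^g$, because $\deg\Omega=-\frac12g^2$ and the denominator lists
the degrees of the free generators of $\A$. QED.

\section{Appendix B. The case of KdV fields.}

In the notation of \cite{N3}, grade $\mbc[u,u',u'',\dots]$ by
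$\deg u^{(r)}=r+2$. Define homogeneous elements $S_{2i}$ of degree $2i$ and the
commuting KdV derivations $\partial_{2i-1}$ by
$$
S_2=-\tfrac12u,\qquad
S'_{2i+2}=\tfrac14S'''_{2i}-uS'_{2i}-\tfrac12u'S_{2i},\qquad
\partial_{2i-1}u^{(r)}=S_{2i}^{(r+1)} .
$$
Let $I$ be the ideal generated by the $e_r=u^{(r)}$. Modulo $I^2$,
$$
S_{2i}\equiv-2^{1-2i}e_{2i-2},\qquad
\partial_{2i-1}e_r\equiv-2^{1-2i}e_{r+2i-1}.
$$
Up to non-zero factors this is (\ref{shift}), with the $S_{2i}$ in place of the
$b_i$. The rest of the proof of Proposition 1 and the induction in Theorem 1
apply unchanged. Thus $\mbc[S_2,S_4,\dots]$ generates $\mbc[u,u',\dots]$ over
$\mbc[\partial_1,\partial_3,\dots]$. This is the conjecture of \cite{BBS}
stated as Conjecture 1 in \cite{N3}.

\end{document}
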